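\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qur}{\breve{\mathbb{Q}}_\ell}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
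\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A square-root bound for the conductor of the Galois image of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a number field $K$. Jones bounded the conductor of the adelic Galois image of $E$ by twice its index times the product of the bad and ramified primes. We show that a rational prime needs to be counted only when all the primes of $K$ above it are bad or ramified. We then replace the index by its square root, at the cost of factors recording isogenies, wild ramification and Cartan images. The constant is explicit and independent of $K$, and apart from this constant the bound is best possible. We also prove a sharp divisibility for the conductor in which the index does not appear.
\end{abstract}

\maketitle

\section{Introduction}

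Throughout, $K$ is a number field with absolute Galois group $G_K$, and $E$ is an elliptic curve over $K$ with no complex multiplication over $\overline{K}$. Once a basis is chosen, the action of $G_K$ on the torsion points of $E$ is a homomorphism
\[
\rho_E : G_K \longrightarrow \GL_2(\hat{\Z}).
\]
Serre \cite{serre} proved that its image $G$ is open, so the index $i = i_{E,K} := [\GL_2(\hat{\Z}) : G]$ is finite. For a prime $\ell$, we write $G_\ell$ and $G(\ell)$ for the images of $G$ in $\GL_2(\Z_\ell)$ and $\GL_2(\F_\ell)$.

\begin{definition}
The {\bf conductor} (or adelic level) $m = m_{E,K}$ is the least positive integer such that $G$ contains every element of $\GL_2(\hat{\Z})$ congruent to $1$ modulo $m$.
\end{definition}

Let $\Delta_K$ be the discriminant of $K$ and $\Delta_E$ the minimal discriminant ideal of $E$. Improving on \cite{jones1}, Jones \cite{jones} proved that
\begin{equation} \label{jonesbound}
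m \leq 2 i \cdot \rad\left( |\Delta_K N_{K/\Q}(\Delta_E)| \right),
\end{equation}
and observed that equality holds for infinitely many curves over $\Q$. Those curves all have $i = 2$, so they do not show how fast $m$ can grow with $i$. We determine this growth, uniformly in $K$, in terms of the following invariants.

\begin{definition}
We attach four numbers to $E/K$.
\begin{enumerate}
\item $r$ is the product of the primes $\ell$ such that \emph{every} prime of $K$ above $\ell$ is ramified over $\Q$ or is a prime of bad reduction for $E$.
\item $w := \prod_\ell w_\ell$, where $w_\ell$ is the largest power of $\ell$ that divides the ramification index of every prime of $K$ above $\ell$.
\item $\nu$ is the largest degree of a cyclic $K$-rational isogeny with source $E$.
\item $\theta := \prod 2\ell/(\ell-1)$, over the primes $\ell \geq 7$ for which $G(\ell)$ lies in the normalizer of a Cartan subgroup.
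\end{enumerate}
\end{definition}

\begin{theorem} \label{mainthm}
For every number field $K$ and every elliptic curve $E/K$ without complex multiplication,
\[
m \leq r \cdot \min \left\{ 2i, \; 10^{12} \sqrt{\theta \, w \, \nu \, i} \right\}.
\]
\end{theorem}

\begin{remark} \label{sizes}
The integer $r$ divides the radical in \eqref{jonesbound}, so Theorem \ref{mainthm} contains \eqref{jonesbound}. If $\mf{N}_E$ is the conductor ideal of $E$ and $\mf{D}_K$ is the different of $K$, then $r$ divides $\mf{D}_K^2 \mf{N}_E$, because $e \leq 2(e-1)$ for $e \geq 2$. Hence $r^{[K:\Q]} \leq \Delta_K^2 N_{K/\Q}(\mf{N}_E)$. The integer $w$ divides $[K:\Q]$, and $w = 1$ when $K/\Q$ is tamely ramified. Finally, the primes occurring in $\theta$ have product at most $i$, so $\theta \ll_\ve i^{\ve}$ for every $\ve > 0$.
\end{remark}

Our second bound refers only to the individual $\ell$-adic images, taken up to scalars. Let $\Lambda_\ell = \ell^n$, where $n \geq 0$ is least such that $\Z_\ell^\times G_\ell$ contains all elements of $\SL_2(\Z_\ell)$ congruent to $1$ modulo $\ell^n$. The product $\Lambda := \prod_\ell \Lambda_\ell$ clearly divides $m$.

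\begin{theorem} \label{levelthm}
For $K$ and $E$ as in Theorem \ref{mainthm},
\[
m \; \text{ divides } \; 2^{41} \cdot 3^{19} \cdot 5 \cdot r \, w \, \nu \, \Lambda.
\]
\end{theorem}

We have not tried to optimize the numerical constants. In all other respects both theorems are sharp: no exponent in the square-root bound or in Theorem \ref{levelthm} can be lowered, and $\theta$ cannot be omitted.

\begin{proposition} \label{sharpprop}
There are pairs $(E,K)$ with $r, w, \nu, \theta, i$ all arbitrarily large and $m \geq \frac{9}{10} \, r \sqrt{\theta w \nu i}$. There are also pairs with $r, w, \nu, \Lambda$ all arbitrarily large and $m = 2 r w \nu \Lambda$.
\end{proposition}

The bound \eqref{jonesbound} has been extended to abelian varieties by Mayle \cite{mayle}, again with linear dependence on the index. The passage from $\ell$-adic to adelic levels is studied in \cite[Section 6]{bourdon} and \cite[Theorem 1.3]{chen}. There the loss at $\ell$ involves the powers of $\ell$ dividing $p^2 - 1$ for the other relevant primes $p$, and Theorem \ref{levelthm} has no such term. Over $\Q$, Furio \cite{furio} used ramification at $\ell$ to limit the entanglement of division fields. Bisatt, Furio and Lombardo \cite{bfl} used $p$-adic Hodge theory to describe the $\ell$-adic images of non-split Cartan type. Both papers go on to bound $i$ in terms of the height of $E$.

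By Mazur \cite{mazur} and Kenku \cite{kenku} we have $\nu \leq 163$ when $K = \Q$. Together with Remark \ref{sizes}, this gives the following.

\begin{corollary}
For every $\ve > 0$, with effective constants depending only on $\ve$,
\[
m_{E,K} \ll_\ve \left( [K:\Q] \, \nu \right)^{1/2} i_{E,K}^{1/2+\ve} \left( \Delta_K^2 N_{K/\Q}(\mf{N}_E) \right)^{1/[K:\Q]}
\quad \text{and} \quad
m_{E,\Q} \ll_\ve i_{E,\Q}^{1/2+\ve} \rad(|\Delta_E|).
\]
\end{corollary}

A positive answer to Serre's uniformity question would give $i \ll_K 1$, and so $m \ll_K r$. We do not prove this. Turcas \cite{turcas} derives such an answer from the Bombieri--Lang conjecture, and reports in \cite[Section 1.4]{turcas} that Alp\"oge has announced an unconditional one, with proofs not yet released. We use neither. Such results bound $i$ in terms of the field or its degree, whereas the constants in our theorems are absolute, and the theorems remain sharp as $i \to \infty$.

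Theorem \ref{mainthm} is assembled from two local propositions. We regard $\GL_2(\Z_\ell)$ as a direct factor of $\GL_2(\hat{\Z})$ and put $N_\ell := G \cap \GL_2(\Z_\ell)$. For odd $\ell$, let $U_\ell \subseteq \GL_2(\Z_\ell)$ be the kernel of reduction modulo $\ell$. Let $U_2$ be a Sylow pro-$2$ subgroup of $\GL_2(\Z_2)$ for which $[U_2 : N_2 \cap U_2]$ is largest. Set
\[
J_2 := [U_2 : N_2 \cap U_2], \qquad J_\ell := [\GL_2(\F_\ell) : G(\ell)] \, [U_\ell : N_\ell \cap U_\ell] \quad (\ell \text{ odd}).
\]
We write $m_\ell$, $r_\ell$, $\nu_\ell$ for the $\ell$-parts of $m$, $r$, $\nu$.

\begin{proposition} \label{linearprop}
We have $m_2 \leq 2 r_2 J_2$, and $m_\ell \leq r_\ell J_\ell$ for odd $\ell$.
\end{proposition}

\begin{proposition} \label{sqrtprop}
We have $m_\ell^2 \leq C_\ell \, r_\ell^2 \, w_\ell \, \nu_\ell \, J_\ell$ for every $\ell$. Here $C_2 = 2^{41}$, $C_3 = 3^{20}$ and $C_5 = 25$. For $\ell \geq 7$, $C_\ell = 2\ell/(\ell-1)$ if $G(\ell)$ lies in the normalizer of a Cartan subgroup, and $C_\ell = 1$ otherwise.
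\end{proposition}

To deduce the theorem, let $U$ be the kernel of $\GL_2(\hat{\Z}) \to \prod_{\ell \text{ odd}} \GL_2(\F_\ell)$. Then $i = [\GL_2(\hat{\Z}) : GU] \, [U : G \cap U]$. The first factor is at least $\prod_{\ell \text{ odd}} [\GL_2(\F_\ell) : G(\ell)]$. The group $U$ contains $\prod_\ell U_\ell$, and a closed subgroup of $\prod_\ell U_\ell$ is the product of its intersections with the pro-$\ell$ groups $U_\ell$. So the second factor is at least $\prod_\ell [U_\ell : N_\ell \cap U_\ell]$. Thus $\prod_\ell J_\ell \leq i$. Since $C_2 C_3 C_5 < 10^{24}$, Theorem \ref{mainthm} follows on multiplying the local bounds.

Proposition \ref{linearprop} is obtained by running the argument of \cite{jones} with a single prime above $\ell$. The new ingredient, used for Proposition \ref{sqrtprop} and Theorem \ref{levelthm}, is as follows. Under the trace pairing, a deep congruence satisfied by $N_\ell$ becomes an endomorphism of $E[\ell^n]$ that commutes with inertia up to scalars. The Hodge--Tate decomposition forces a controlled multiple of this endomorphism to have cyclic image, and such endomorphisms give rise to rational isogenies.

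\section{Notation and preliminaries}

We fix a prime $\ell$ and normalize the valuation $v$ on $\C_\ell$ by $v(\ell) = 1$. Let $\Qur$ be the completion of the maximal unramified extension of $\Q_\ell$, and let $\chi$ be the $\ell$-adic cyclotomic character. We write $T \simeq \Z_\ell^2$ for the Tate module of $E$ and $\rho$ for the Galois representation on it, so that $\det \rho = \chi$. Put $M := \End(T)$, with matrix units $\mathbf{e}_{jk}$. Let $\Gamma_n \subseteq \GL_2(\Z_\ell)$ be the kernel of reduction modulo $\ell^n$, and let
\[
\Gamma := 1 + 2\ell M = \Gamma_{v(2\ell)}, \qquad N := N_\ell.
\]
The group $N$ is open and normal in $G_\ell$. Since $G$ is closed, $v(m)$ is the least $n \geq 0$ with $\Gamma_n \subseteq N$. For $H \subseteq \GL_2(\Z_\ell)$ we write $H(\ell^n)$ for its image modulo $\ell^n$.

We use the following standard facts (see \cite[IV-23]{serre2}, \cite[Section 2]{serre} and \cite[Sections 3 and 4]{jones}).
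\begin{enumerate}
\item[(G1)] Let $H \subseteq \GL_2(\Z_\ell)$ be a closed subgroup. If $n \geq v(2\ell)$ and $H \cap \Gamma_n$ maps onto $\Gamma_n/\Gamma_{n+1}$, then $\Gamma_n \subseteq H$. If $\ell \geq 5$ and $\SL_2(\F_\ell) \subseteq H(\ell)$, then $\SL_2(\Z_\ell) \subseteq H$.
\item[(G2)] A subgroup of $\GL_2(\F_\ell)$ not containing $\SL_2(\F_\ell)$ has index at least $\ell$. If $\ell$ divides its order, it lies in a Borel subgroup. Otherwise it lies in the normalizer of a Cartan subgroup or has projective image $A_4$, $S_4$ or $A_5$.
\end{enumerate}
By (G1), each $n$ with $v(2\ell) \leq n < v(m)$ contributes a factor of at least $\ell$ to $[\Gamma : N \cap \Gamma]$. Hence
\begin{equation} \label{trivialbound}
m_\ell \leq \ell^{v(2\ell)} \, [\Gamma : N \cap \Gamma].
\end{equation}

The logarithm is an isometry on the set of matrices $g$ over $\C_\ell$ for which all entries of $g - 1$ have valuation greater than $1/(\ell-1)$. Suppose that $g \in \GL_2(\Z_\ell)$ has eigenvalues $\lambda_1, \lambda_2$ with $v(\lambda_j - 1) > 1/(\ell-1)$. Then
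\begin{equation} \label{logformula}
\log g = \alpha + \gamma g, \qquad \alpha \in \Z_\ell, \quad \gamma \in \Z_\ell^\times,
\end{equation}
where $\alpha$ and $\gamma$ depend only on the characteristic polynomial of $g$. Indeed, take $\gamma = (\log \lambda_1 - \log \lambda_2)/(\lambda_1 - \lambda_2)$, or $\gamma = 1/\lambda_1$ if $\lambda_1 = \lambda_2$, and $\alpha = \log \lambda_1 - \gamma \lambda_1$.

\begin{lemma} \label{latticelemma}
Let $h := 12$ if $\ell = 2$, $h := 8$ if $\ell = 3$, and $h := 0$ if $\ell \geq 5$. There is an open subgroup $H \subseteq N \cap \Gamma$ of index dividing $\ell^h$, normal in $G_\ell$, such that $\mf{h} := \log H$ is a $\Z_\ell$-lattice in $2\ell M$. Moreover $[2\ell M : \mf{h}] = [\Gamma : H]$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is uniform of dimension $4$. A torsion-free $\ell$-adic analytic pro-$\ell$ group of dimension less than $\ell$ is saturable \cite[Theorem A]{gsk}. For $\ell \geq 5$ this applies to $H := N \cap \Gamma$. For $\ell \leq 3$, a pro-$\ell$ group of rank at most $4$, such as $N \cap \Gamma$, has a powerful open characteristic subgroup $H$ of index at most $\ell^h$ \cite[Theorem 3.10]{ddms}. Being torsion-free, this $H$ is uniform. In both cases, for $x, y \in H$ the element
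\[
\lim_{n \to \infty} (x^{\ell^n} y^{\ell^n})^{1/\ell^n} = \exp(\log x + \log y)
\]
lies in $H$, so $\log H$ is a lattice. The indices agree because $\log$ is an isometry on $\Gamma$.
\end{proof}

We keep $h$, $H$ and $\mf{h}$ from now on. The lattice $\mf{h}$ is stable under conjugation by $G_\ell$, and $\ell^n M \subseteq \mf{h}$ implies $v(m) \leq n$. The next two lemmas provide elements of $N$.

\begin{lemma} \label{goodlemma}
Suppose that $\ell \nmid r$. Let $\mf{p} \mid \ell$ be an unramified prime of good reduction, and let $I$ be the image under $\rho$ of an inertia group at $\mf{p}$. Then $I \subseteq N$ and $\det I = \Z_\ell^\times$. Suppose further that $\ell \geq 5$.
\begin{enumerate}
\item[(a)] If the reduction is ordinary, then in a suitable basis $I$ consists of matrices $\mat{*}{*}{0}{1}$ and contains $\diag(a,1)$ for every $a \in \Z_\ell^\times$.
\item[(b)] If the reduction is supersingular, then $I(\ell)$ is a non-split Cartan subgroup, and inertia acts on $E[\ell]$ through a fundamental character of level $2$.
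\end{enumerate}
\end{lemma}

\begin{proof}
Inertia at $\mf{p}$ fixes the torsion of order prime to $\ell$, so $I \subseteq N$. It surjects onto $\Z_\ell^\times$ under $\chi$ because $\mf{p}$ is unramified. Part (b) is in \cite[Section 1.11]{serre}. In case (a), the connected-\'etale sequence gives the triangular shape. Let $\zeta \in \Z_\ell^\times$ have order $\ell - 1$. After a triangular change of basis, $I$ contains $s = \diag(\zeta,1)$. If $g = \mat{a}{b}{0}{1} \in I$, then $sgs^{-1}g^{-1} = 1 + (\zeta - 1) b \, \mathbf{e}_{12}$. So $I$ contains $1 + b \, \mathbf{e}_{12}$, and therefore $\diag(a,1)$.
\end{proof}

\begin{lemma} \label{wildlemma}
Let $Q/\Q_\ell$ be an extension of degree at most $2$. There are a prime $\mf{p} \mid \ell$ and a finite extension $F/\Qur$ containing $K_{\mf{p}}$ and $Q$, of degree $e$ with $v(e) \leq v(2^{10} 3^2 w)$, such that $W := \rho(G_F)$ is a pro-$\ell$ subgroup of $N$. If $\ell \leq 3$, then also $W \subseteq \Gamma$.
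\end{lemma}

\begin{proof}
Choose $\mf{p}$ whose ramification index has valuation $v(w)$. Adjoin $Q$ and the coordinates of $E[12]$ to $K_{\mf{p}} \Qur$. This is an extension of degree dividing $2 \, \#\GL_2(\Z/12\Z) = 2^{10} 3^2$. If $\ell \geq 5$, make a further extension of degree prime to $\ell$ so that the image modulo $\ell$ becomes an $\ell$-group. The curve is semistable over the resulting field $F$, since $E[3]$ and $E[4]$ are rational. Hence the wild inertia subgroup of $G_F$ fixes the torsion of order prime to $\ell$. It is the Sylow pro-$\ell$ subgroup of $G_F$, so it maps onto $W$, and $W \subseteq N$.
\end{proof}

The eigenvalues $\lambda$ of an element of $W$ satisfy $v(\lambda - 1) \geq 1/2$, and $v(\lambda - 1) \geq v(2\ell)$ if $\ell \leq 3$. So \eqref{logformula} applies to every $g \in W$.

\section{Proof of Proposition \ref{linearprop}}

\noindent \emph{Case: $\ell$ odd.} By \eqref{trivialbound} and (G2), we may assume that $\ell \nmid r$ and $\SL_2(\F_\ell) \subseteq G(\ell)$. Then $\det N = \Z_\ell^\times$ by Lemma \ref{goodlemma}. So $N(\ell)$ is a normal subgroup of $G(\ell) = \GL_2(\F_\ell)$ with surjective determinant, which forces $N(\ell) = \GL_2(\F_\ell)$. If $\ell \geq 5$, then (G1) gives $m_\ell = 1$.

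Let $\ell = 3$, and let $L$ be the image of $N \cap \Gamma_1$ in $\Gamma_1/\Gamma_2 \simeq \F_3 \oplus \mf{sl}_2(\F_3)$. It is a $\GL_2(\F_3)$-submodule, and the two summands are simple. If $L$ is everything, then $m_3 = 1$ by (G1). We cannot have $L = \mf{sl}_2(\F_3)$, for then the surjection $\det : N \to (\Z/9\Z)^\times$ would factor through $\GL_2(\F_3)$, which has no quotient of order $3$. In the remaining cases $L$ has index at least $27$. This improves \eqref{trivialbound} by a factor of $9$, so $m_3 \leq J_3$.

\smallskip
\noindent \emph{Case: $\ell = 2$.} Since $\Gamma \subseteq U_2$, \eqref{trivialbound} gives $m_2 \leq 4 J_2$, and we may assume that $2 \nmid r$. The group $\GL_2(\Z/4\Z)$ is generated by its Sylow $2$-subgroups. So if $N(4) \neq \GL_2(\Z/4\Z)$, then $J_2 \geq 2 [\Gamma : N \cap \Gamma]$, and $m_2 \leq 2 J_2$.

Suppose that $N(4) = \GL_2(\Z/4\Z)$. A proper closed subgroup of $\GL_2(\Z_2)$ that is surjective modulo $4$ lies in the kernel of one of four quadratic characters. Composed with $\rho$, these are the characters of $K(\sqrt{\pm 2})$ and $K(\sqrt{\pm 2\Delta})$, where $\Delta$ is the discriminant of a model of $E$ (see \cite[Section 4.4]{jones} and \cite{dokchitser}). At the prime $\mf{p}$ of Lemma \ref{goodlemma}, the numbers $\pm 2$ and $\pm 2\Delta$ have odd valuation. So none of the four characters is trivial on $I \subseteq N$. Hence $N = \GL_2(\Z_2)$ and $m_2 = 1$. \qed

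\section{Proofs of Proposition \ref{sqrtprop} and Theorem \ref{levelthm}}

Both statements follow from four lemmas. The first two dispose of special shapes of $G(\ell)$.

\begin{lemma} \label{SLlemma}
If $\ell \geq 7$ and $\SL_2(\F_\ell) \subseteq G(\ell)$, then $m_\ell$ divides $r_\ell w_\ell$.
\end{lemma}

\begin{lemma} \label{borellemma}
Suppose that $\ell \geq 7$, that $\ell \nmid r$, and that $G(\ell)$ lies in a Borel subgroup and has order divisible by $\ell$. Then $m_\ell$ divides $\nu_\ell$.
\end{lemma}

Call a matrix $Z \in M \otimes \Q_\ell$ \emph{cyclic} if $(ZT + T)/T$ is a cyclic group, that is, if at most one elementary divisor of $Z$ is non-integral. Call $Z$ \emph{admissible} if
\begin{equation} \label{admissible}
gZg^{-1} \in \Z_\ell Z + M \; \text{ for all } g \in N, \qquad \text{and} \qquad \tr(Z \mf{h}) \subseteq \ell \Z_\ell.
\end{equation}
Multiples of an admissible matrix by elements of $\Z_\ell$ are admissible.

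\begin{lemma} \label{isogenylemma}
Let $\mc{Z}$ be a finitely generated $\Z_\ell$-module of cyclic matrices such that $\mc{Z} + M$ is stable under conjugation by $G_\ell$. Then $\nu \mc{Z} \subseteq M$.
\end{lemma}

\begin{lemma} \label{keylemma}
Let $k := v(w) + 25$ if $\ell = 2$, $k := v(w) + 10$ if $\ell = 3$, and $k := v(rw)$ if $\ell \geq 5$. If $Z$ is admissible, then $\ell^k Z$ is cyclic.
\end{lemma}

We first show how the lemmas are used. The lattice $M$ is self-dual for the pairing $\tr(XY)$. Let $\mf{h}^\vee$ be the dual of $\mf{h}$, which is again stable under $G_\ell$.

\begin{proof}[Proof of Proposition \ref{sqrtprop}]
Choose a basis $X_1, \dots, X_4$ of $M$ and integers $b_1 \geq \dots \geq b_4 \geq v(2\ell)$ such that the $\ell^{b_j} X_j$ form a basis of $\mf{h}$. Then
\[
v(m) \leq b_1, \qquad \ell^{b_1 + b_2} \leq \ell^{2v(2\ell)} \, [\Gamma : H].
\]
Let $Y_1, \dots, Y_4$ be the dual basis of $M$, and put $Z := \ell^{b_2 - b_1} Y_1$. The module $\Z_\ell Z + M = \ell^{b_2} \mf{h}^\vee + M$ is stable under $G_\ell$, and $\tr(Z \mf{h}) = \ell^{b_2} \Z_\ell$. So $Z$ is admissible. Lemmas \ref{keylemma} and \ref{isogenylemma} give $\ell^k \nu Z \in M$, which says that $b_1 - b_2 \leq k + v(\nu)$. Therefore
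\begin{equation} \label{squarebound}
m_\ell^2 \leq \ell^{2v(2\ell) + h + k} \, \nu_\ell \, [\Gamma : N \cap \Gamma].
\end{equation}
This proves the proposition for $\ell \leq 5$. For $\ell \geq 7$ it reads
\[
m_\ell^2 \leq \frac{\ell^2}{[\GL_2(\F_\ell) : G(\ell)]} \, r_\ell \, w_\ell \, \nu_\ell \, J_\ell,
\]
and we distinguish cases using (G2).

If $\SL_2(\F_\ell) \subseteq G(\ell)$, we multiply the bounds of Lemma \ref{SLlemma} and Proposition \ref{linearprop}. Assume now that $\SL_2(\F_\ell) \not\subseteq G(\ell)$. If $\ell \mid r$, then $G(\ell)$ has index at least $\ell = r_\ell$, and \eqref{squarebound} suffices. If $\ell \nmid r$ and $\ell$ divides $\#G(\ell)$, we multiply the bounds of Lemma \ref{borellemma} and Proposition \ref{linearprop}. Finally, suppose that $\ell \nmid r$ and $\ell \nmid \#G(\ell)$. By Lemma \ref{goodlemma}, the projective image of $G(\ell)$ has an element of order $\ell \pm 1 \geq 6$. So $G(\ell)$ lies in the normalizer of a Cartan subgroup. Its index is then at least $\ell(\ell-1)/2$, and \eqref{squarebound} suffices again.
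\end{proof}

\begin{proof}[Proof of Theorem \ref{levelthm}]
Put $n := \max\{ v(\Lambda), v(2\ell) \}$. Let $g \in N$, let $X \in \ell^n M$ be nilpotent, and put $X' := gXg^{-1}$. The matrices $1 \pm X$ lie in $\Z_\ell^\times G_\ell$, so they normalize $N$. Hence the two commutators
\[
u_\pm := g (1 \pm X) g^{-1} (1 \pm X)^{-1} = 1 \pm (X' - X) - X'X
\]
lie in $N \cap \Gamma$. They have the same trace and the same determinant. By \eqref{logformula}, there is a unit $\gamma$ with
\[
2\gamma (X' - X) = \log u_+ - \log u_- \in \ell^{-h} \mf{h}.
\]
The scalars and the nilpotent elements of $M$ span a module containing $2M$. It follows that $4 \ell^{h+n} (gYg^{-1} - Y) \in \mf{h}$ for all $Y \in M$ and $g \in N$. By duality, every $Z \in 4\ell^{h+n} \mf{h}^\vee$ satisfies $gZg^{-1} - Z \in M$ for all $g \in N$, and so is admissible. Lemmas \ref{keylemma} and \ref{isogenylemma} give $4 \ell^{h+n+k} \nu \mf{h}^\vee \subseteq M$. Dualizing once more,
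\[
v(m) \leq v(4) + h + n + k + v(\nu).
\]
This is the required bound unless $\ell \geq 7$ and $\ell \nmid \Lambda$. In that case $\SL_2(\Z_\ell) \subseteq \Z_\ell^\times G_\ell$. Taking commutators gives $\SL_2(\F_\ell) \subseteq G(\ell)$, and Lemma \ref{SLlemma} applies.
\end{proof}

\subsection{Proof of Lemma \ref{SLlemma}}

By Goursat's lemma, $G_\ell/N$ is a quotient of a closed subgroup of $\prod_{p \neq \ell} \GL_2(\Z_p)$. As $\ell \geq 7$, it does not have $\PSL_2(\F_\ell)$ as a subquotient \cite[IV-25]{serre2}. So the normal subgroup $N(\ell)$ of $G(\ell)$ contains $\SL_2(\F_\ell)$, and $\SL_2(\Z_\ell) \subseteq N$ by (G1). If $\ell \nmid r$, then $\det N = \Z_\ell^\times$ and $m_\ell = 1$. In general, take $F$ as in Lemma \ref{wildlemma}. The index of $\chi(G_F)$ in $\Z_\ell^\times$ divides $e$, so $\det N \supseteq \chi(G_F) \supseteq 1 + \ell w \Z_\ell$. Hence $m_\ell$ divides $\ell w_\ell$. \qed

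\subsection{Proof of Lemma \ref{borellemma}}

Since $G(\ell)$ is reducible, we are in case (a) of Lemma \ref{goodlemma}, and the stable line is a coordinate axis. After exchanging the basis vectors if necessary, $G(\ell)$ is upper triangular. The lattice $\mf{h}$ contains $\ell \mathbf{e}_{11}$ or $\ell \mathbf{e}_{22}$. The group $N$ contains a diagonal matrix $s$ that acts by conjugation on $\mathbf{e}_{12}$, on the diagonal matrices and on $\mathbf{e}_{21}$ with eigenvalues $\zeta$, $1$, $\zeta^{-1}$, where $\zeta$ has order $\ell - 1$. These eigenvalues are distinct modulo $\ell$.

Let $n \geq 1$ be maximal such that $G_\ell$ is upper triangular modulo $\ell^n$. Then $n \leq v(\nu)$. Let $P$ be the group of elements of $N$ that are unipotent modulo $\ell$. The map
\[
P \longrightarrow \F_\ell^2, \qquad \mat{a}{b}{c}{d} \longmapsto (b, \, c/\ell^n) \bmod \ell
\]
is a homomorphism. Choose $g = \mat{a}{b}{c}{d} \in G_\ell$ with $v(c) = n$. Then $sgs^{-1}g^{-1} \in P$ has lower left entry $(\zeta^{-1} - 1) cd / \det g$, of valuation $n$. The image of $P$ in $\F_\ell^2$ is stable under the action of $s$, so it contains $(0,1)$. Thus some $u \in N \cap \Gamma = H$ has lower left entry of valuation $n$, and by \eqref{logformula} so does $\log u$. Decomposing $\mf{h}$ under $s$, we find that $\ell^n \mathbf{e}_{21} \in \mf{h}$.

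Consider the image of $\ell^{-n} \mf{h} \cap M$ in $M/\ell M$. It contains $\mathbf{e}_{21}$ and is stable under conjugation by $1 + \mathbf{e}_{12} \in G(\ell)$, so it contains $\mf{sl}_2(\F_\ell)$. It also contains $\mathbf{e}_{11}$ or $\mathbf{e}_{22}$. By Nakayama's lemma $\ell^n M \subseteq \mf{h}$, and so $v(m) \leq n \leq v(\nu)$. \qed

\subsection{Proof of Lemma \ref{isogenylemma}}

Let $\ell^j$ be the exponent of $(\mc{Z} + M)/M$. We may assume that $j \geq 1$. Multiplication by $\ell^j$ identifies this group with a Galois-stable subgroup $\mc{Y} \subseteq \End(E[\ell^j])$, all of whose elements have cyclic image. Some element of $\mc{Y}$ has order $\ell^j$. Choosing bases of the source and of the target separately, we may assume that this element is $\mathbf{e}_{11}$.

Let $\mat{a}{b}{c}{d} \in \mc{Y}$. We stay in $\mc{Y}$ if we change $a$ arbitrarily. A matrix with cyclic image has determinant zero, so $d = 0$. For $a = 0$ the image is isomorphic to $\langle b \rangle \oplus \langle c \rangle$, so $b = 0$ or $c = 0$. A group is never the union of two proper subgroups, so one of the entries $b$, $c$ vanishes on all of $\mc{Y}$. If it is $c$, the sum of the images of the elements of $\mc{Y}$ is cyclic of order $\ell^j$. If it is $b$, the intersection of their kernels is cyclic of order $\ell^j$. Both subgroups are Galois-stable, so $\ell^j$ divides $\nu$. \qed

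\subsection{Proof of Lemma \ref{keylemma} when $\ell \geq 5$ and $\ell \nmid r$}

Here $k = 0$ and $H = N \cap \Gamma$. Let $I$ be as in Lemma \ref{goodlemma}.

\smallskip
\noindent \emph{Case: ordinary reduction.} Conjugation by $\diag(\zeta,1)$ has the eigenvalues $\zeta, 1, \zeta^{-1}$, which are distinct modulo $\ell$. By the first condition in \eqref{admissible}, $Z$ is congruent modulo $M$ to a diagonal matrix or to a multiple of $\mathbf{e}_{12}$ or $\mathbf{e}_{21}$. Since $\ell \mathbf{e}_{11} \in \mf{h}$, the second condition shows that the upper left entry of $Z$ is integral. So $Z$ has at most one non-integral entry, and it is cyclic.

\smallskip
\noindent \emph{Case: supersingular reduction.} We show that $Z \in M$. (For curves over $\Q_\ell$, the local images are described in \cite{bfl}. We need an arbitrary unramified base.) Choose $\omega \in I$ of order $\ell^2 - 1$. Then $\mc{O} := \Z_\ell[\omega]$ is the unramified quadratic extension of $\Z_\ell$. Identifying $T$ with $\mc{O}$, we have $M = \mc{O} \oplus \mc{O}\tau$, where $\tau$ is the non-trivial automorphism of $\mc{O}$. The group $I$ lies in the ring $R := \mc{O} \oplus \ell \mc{O} \tau$, and $\mf{a} := \ell^2 \mc{O} \oplus \ell \mc{O} \tau$ is a two-sided ideal of $R$. Reduction modulo $\mf{a}$ gives a character
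\[
\varphi : G_{\Qur} \longrightarrow (\mc{O}/\ell^2)^\times.
\]
We claim that $\varphi$ is surjective.

Call a Galois module \emph{flat} if it is the generic fiber of a finite flat commutative group scheme over the integers of $\Qur$. Products and subquotients of flat modules are flat. The module $R/\mf{a}$, on which Galois acts by $\varphi$, is a subquotient of $M/\ell^2 M \simeq E[\ell^2]^2$, so it is flat. The $\ell^2$-torsion of a Lubin--Tate group for $\mc{O}$ is also flat, and Galois acts on it by a surjective character $\varphi_0 : G_{\Qur} \to (\mc{O}/\ell^2)^\times$. Modulo $\ell$, both $\varphi$ and $\varphi_0$ are fundamental characters of level $2$. After composing $\varphi_0$ with $\tau$ if necessary, they agree modulo $\ell$. Let Galois act by $(\varphi,\varphi_0)$ on
\[
S := \{ (x, x_0) \in (\mc{O}/\ell^2)^2 : x \equiv x_0 \bmod \ell \}.
\]
Then $S/\ell S$ is flat and killed by $\ell$. By Fontaine's bound \cite{fontaine85}, the different of the field $L$ that it cuts out has valuation less than $1 + 1/(\ell-1)$. Since $\ell S$ lies in the diagonal, $\varphi = \varphi_0$ on $G_L$. If $\varphi \neq \varphi_0$, then $L$ contains a cyclic extension of $\Qur$ of degree $\ell$. That extension is wildly ramified, so its different has valuation at least $2(\ell-1)/\ell$. This is a contradiction for $\ell \geq 5$, and the claim follows.

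Now suppose that $Z \notin M$. Multiplying by a power of $\ell$, we may assume that also $\ell Z \in M$. Conjugation by $\omega$ acts on $\mc{O}\tau$ as multiplication by $\omega^{1-\ell}$, whose residue is not in $\F_\ell$. So the first condition in \eqref{admissible} gives $\ell Z \equiv x \bmod \ell M$ with $x \in \mc{O}^\times$. By the claim, some $g \in I$ is congruent to $1 + \ell x^{-1}$ modulo $\mf{a}$. Then $g \in H$, and $\log g \equiv \ell (x^{-1} + y\tau) \bmod \ell^2 M$ for some $y \in \mc{O}$. Hence $\tr(Z \log g) \equiv 2 \bmod \ell$, contradicting \eqref{admissible}. \qed

\subsection{Proof of Lemma \ref{keylemma} when $\ell \leq 3$ or $\ell \mid r$}

Take $F$, $e$ and $W$ as in Lemma \ref{wildlemma}, with $Q$ generated by the eigenvalues of $Z$. Put
\[
\kappa := 1 + v(2e) + \frac{1}{\ell-1},
\]
and define $t$ by $\log \chi(G_F) = \ell^t \Z_\ell$. Here $\log$ is extended to $\C_\ell^\times$ by $\log \ell = 0$, so that it commutes with Galois. Since $\log \Z_\ell^\times = 2\ell\Z_\ell$ and $[\Z_\ell^\times : \chi(G_F)]$ divides $e$, we have
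\begin{equation} \label{tbound}
t \leq 1 + v(2e).
\end{equation}

We need two sub-lemmas. The first is a quantitative form of Tate's theorem that $\log \chi$ is not a coboundary in $\C_\ell$, and is proved by his method \cite{tate}. For related integral estimates see Sen \cite{sen}.

\begin{lemma} \label{tatelemma}
Let $y \in F$ and $\eta \in \C_\ell$ satisfy $v( y \log \chi(\sigma) + \eta - \sigma\eta ) \geq 0$ for all $\sigma \in G_F$. Then $v(y) \geq -\kappa$.
\end{lemma}

\begin{proof}
Put $F_n := F(\mu_{\ell^n})$ and $F_\infty := \bigcup_n F_n$, and let $\ve > 0$. By density we may assume that $\eta$ lies in a finite Galois extension $L$ of $F_\infty$. By \cite[Section 3.2, Proposition 9]{tate}, $\Tr_{L/F_\infty}(\mc{O}_L)$ contains the maximal ideal of $\mc{O}_{F_\infty}$. So there is $a \in L$ with $\Tr_{L/F_\infty}(a) = 1$ and $v(a) \geq -\ve$. Put $\eta' := \Tr_{L/F_\infty}(a\eta)$. As $\chi$ is trivial on $G_{F_\infty}$, the difference
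\[
\eta' - \eta = \sum_{\sigma \in \Gal(L/F_\infty)} \sigma(a) (\sigma\eta - \eta)
\]
has valuation at least $-\ve$. Choose $n \geq t$ with $\eta' \in F_n$, and choose $\sigma \in G_F$ with $v(\log \chi(\sigma)) = t$. The element $x := y \log \chi(\sigma) + \eta' - \sigma\eta'$ of $F_n$ satisfies
\[
v(x) \geq -\ve, \qquad \Tr_{F_n/F}(x) = [F_n : F] \, y \log \chi(\sigma).
\]
The group $\chi(G_F)$ lies in the product of $1 + \ell^t \Z_\ell$ and the roots of unity of $\Z_\ell$. So $v([F_n : F]) \leq n - t + v(2)$, and
\[
v(\Tr_{F_n/F}(x)) \leq v(y) + n + v(2).
\]
The different of $\Qur(\mu_{\ell^n})/\Qur$ has valuation $n - 1/(\ell-1)$, and that of $F/\Qur$ has valuation at most $1 - 1/e + v(e)$ \cite[III, \S 6]{serre3}. By \cite[III, \S 3, Proposition 7]{serre3} and transitivity of the different,
\[
v(\Tr_{F_n/F}(x)) \geq v(x) + v(\mf{D}_{F_n/F}) - \frac{1}{e} \geq -\ve + n - \frac{1}{\ell-1} - 1 - v(e).
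\]
Compare the two estimates and let $\ve \to 0$.
\end{proof}

\begin{lemma} \label{eigenlemma}
Let $T'$ be a $W$-stable $\mc{O}_F$-lattice in $T \otimes F$. Let $Y \in M \otimes F$ have eigenvalues $y_1, y_2 \in F$. Suppose that
\[
Yg - gY \in \End(T') \quad \text{and} \quad v(\tr(Y \log g)) \geq 0 \qquad \text{for all } g \in W.
\]
Then $\max\{ v(y_1), v(y_2) \} \geq -\kappa$.
\end{lemma}

\begin{proof}
For $\sigma \in G_F$ and $g = \rho(\sigma)$ we have $\tr \log g = \log \chi(\sigma)$. Hence
\begin{equation} \label{tracesplit}
\tr(Y \log g) = y_2 \log \chi(\sigma) + \tr\left( (Y - y_2) \log g \right).
\end{equation}
Put $\delta := -v(y_1 - y_2)$, which is $-\infty$ if $y_1 = y_2$.

\smallskip
\noindent \emph{Case: $\delta \leq 1/(\ell-1)$.} Choose a basis of $T'$ in which $Y = \mat{y_1}{u}{0}{y_2}$, and write $g = \mat{a}{b}{c}{d}$. The upper left entry of $Yg - gY$ is $uc$, so $uc$ is integral. Thus $\tr(Y - y_2) = y_1 - y_2$ and $\tr((Y - y_2) g) = (y_1 - y_2) a + uc$ have valuation at least $-1/(\ell-1)$. By \eqref{logformula} and \eqref{tracesplit}, so does $y_2 \log \chi(\sigma)$, for every $\sigma$. Now \eqref{tbound} gives $v(y_2) \geq -\kappa$.

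\smallskip
\noindent \emph{Case: $\delta > 1/(\ell-1)$.} Let $\Pi := (Y - y_2)/(y_1 - y_2)$ be the projector onto the $y_1$-eigenline. Choose generators $f_1$ of $\Pi T'$ and $f_2$ of $(1 - \Pi) T'$, and write $g = \mat{a}{b}{c}{d}$ in the basis $f_1, f_2$. We have
\[
\Pi g (1 - \Pi) = (y_1 - y_2)^{-1} \, \Pi (Yg - gY),
\]
so $v(b) \geq \delta$. Symmetrically, $v(c) \geq \delta$. The numbers $a - 1$ and $d - 1$ have sum $\tr(g-1)$ and product $\det(g-1) + bc$. These have valuations greater than $1/(\ell-1)$ and $2/(\ell-1)$ respectively. So all entries of $g - 1$ have valuation greater than $1/(\ell-1)$. Therefore the entries of $\log g - \diag(\log a, \log d)$ have valuation at least $\delta$, and \eqref{tracesplit} gives
\begin{equation} \label{almostcoboundary}
v\left( y_2 \log \chi(\sigma) + (y_1 - y_2) \log a \right) \geq 0.
\end{equation}

We now use the Hodge--Tate decomposition $T \otimes \C_\ell \simeq \C_\ell \oplus \C_\ell(1)$, which holds for every type of reduction \cite{tate, fontaine82}. It provides a non-zero vector $\xi_1 f_1 + \xi_2 f_2$ fixed by the semilinear action of $G_F$. The indices $1$ and $2$ play symmetric roles, so we may assume that $v(\xi_1) \leq v(\xi_2)$. Invariance gives $\xi_1 = a \, \sigma\xi_1 + b \, \sigma\xi_2$, whence $v(\xi_1/\sigma\xi_1 - a) \geq \delta$. Taking logarithms,
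\[
v\left( \log \xi_1 - \sigma \log \xi_1 - \log a \right) \geq \delta.
\]
By \eqref{almostcoboundary}, Lemma \ref{tatelemma} applies with $y = y_2$ and $\eta = (y_1 - y_2) \log \xi_1$. So $v(y_2) \geq -\kappa$.
\end{proof}

We return to the admissible matrix $Z$, which we may assume is non-zero. Put $h' := \max\{h - 1, 0\}$. Every $g \in W$ satisfies $g^{\ell^{h'+1}} \in H$. So after replacing $Z$ by $\ell^{h'} Z$, we have
\begin{equation} \label{traceintegral}
\tr(Z \log g) \in \Z_\ell \qquad \text{for all } g \in W.
\end{equation}
Write $Z = \ell^{-n} X$ with $X \in M \setminus \ell M$. The elementary divisors of $Z$ are $\ell^{-n}$ and $\ell^{-n} \det X$. The bound on $v(e)$ in Lemma \ref{wildlemma} gives $h' + \lfloor \kappa \rfloor + v(2) \leq k$. It therefore suffices to prove that
\begin{equation} \label{goal}
v(2 \ell^{-n} \det X) \geq -\kappa.
\end{equation}

Let $x_1, x_2 \in \mc{O}_F$ be the eigenvalues of $X$, with $v(x_1) \leq v(x_2)$. Inequality \eqref{goal} is clear if $n \leq 1$ or $n \leq 2 v(x_1)$, so assume that neither holds. Put
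\[
B := X/x_1, \qquad \pi := \ell^n/x_1^2, \qquad T_F := T \otimes \mc{O}_F, \qquad T' := T_F + B T_F.
\]
The characteristic polynomial of $B$ is integral, so $B \in \End(T')$. Also $x_1 T' \subseteq T_F \subseteq T'$, so $x_1 M \subseteq \End(T')$.

Let $g \in W$. By \eqref{admissible}, $gXg^{-1} \in \psi X + \ell^n M$ for some $\psi \in \Z_\ell$. We have $\psi \equiv 1 \bmod 2\ell\Z_\ell$. For odd $\ell$ this is because $g$ is unipotent modulo $\ell$, and for $\ell = 2$ it is because $g \in \Gamma$ and $n \geq 2$. Dividing by $x_1$, we get $gBg^{-1} \in \psi B + \pi x_1 M$. This shows that $g T' \subseteq T'$ and that
\[
gBg^{-1} \equiv \psi B \mod \pi \End(T').
\]
Taking traces and determinants, we see that $\pi$ divides $(\psi - 1) \tr B$ and $(\psi^2 - 1) \det B$. Since $\tr B - \det B = 1$, it divides $\psi^2 - 1$. As $v(\psi + 1) = v(2)$, it divides $2(\psi - 1)$.

Consequently $Y := 2\pi^{-1} B = 2 x_1 Z$ satisfies $gYg^{-1} - Y \in \End(T')$ for all $g \in W$. In view of \eqref{traceintegral}, Lemma \ref{eigenlemma} applies to $Y$. The eigenvalues of $Y$ are $2\ell^{-n} x_1^2$ and $2\ell^{-n} x_1 x_2$, and the valuation of the second is at least that of the first. This proves \eqref{goal}, and with it Lemma \ref{keylemma}. \qed

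\section{Proof of Proposition \ref{sharpprop}}

Let $E/\Q$ be the semistable curve $y^2 + y = x^3 - x$, of discriminant $37$. Its adelic image $G^0$ has index $2$ and conductor $74$ \cite[Section 5.5]{serre}. In particular $\GL_2(\Z_\ell)$ is a direct factor of $G^0$ for every $\ell \nmid 74$. The curve has infinitely many ordinary primes, and infinitely many supersingular primes by Elkies \cite{elkies}. At a supersingular prime $\ell > 7$, the image of inertia lies in the normalizer of a non-split Cartan subgroup modulo every power of $\ell$ (see \cite[Theorem 1.3]{bfl}).

Choose pairwise coprime integers $A$, $B$, $D$, whose prime factors are greater than $7$ and different from $37$, as follows. The integer $A > 1$ is an even power of an ordinary prime $p$. The integer $B$ is a product of powers of supersingular primes. The integer $D > 1$ is a power of a prime $q$. Let $G \subseteq G^0$ consist of the elements that
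\begin{itemize}
\item are upper triangular modulo $A$,
\item lie in the normalizer of a fixed non-split Cartan subgroup modulo each prime power $\ell^n \parallel B$, and
\item have determinant in the subgroup of index $2D/q$ of $(\Z/D\Z)^\times$.
\end{itemize}
Let $K$ be the fixed field of $\rho_E^{-1}(G)$, so that $G$ is the adelic image of $E/K$.

The ramification indices of the primes of $K$ above $\ell$ are the numbers $[I : I \cap G]$, where $I$ runs over the images in $G^0$ of the inertia groups at $\ell$. For $\ell \neq 37$ we have $I \subseteq \GL_2(\Z_\ell)$. If $\ell \notin \{37, q\}$, then some $I$ lies in $G$, by Lemma \ref{goodlemma}(a) and the description of supersingular inertia above. For $\ell = q$ all the indices equal $2D/q$. At $37$ the reduction remains multiplicative, and the ramification is tame because $K \subseteq \Q(E[ABD])$. The normalizer of a non-split Cartan subgroup modulo $\ell^n$ has index $\ell^{2n-1}(\ell-1)/2$. We obtain
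\[
m = 74ABD, \quad r = 37q, \quad w = \frac{D}{q}, \quad \nu = A, \quad \theta = \prod_{\ell \mid B} \frac{2\ell}{\ell-1}, \quad i = 2 \cdot A \Big( 1 + \frac{1}{p} \Big) \cdot \frac{B^2}{\theta} \cdot \frac{2D}{q}.
\]
Hence $r \sqrt{\theta w \nu i} = m \sqrt{1 + 1/p}$. All five invariants can be made arbitrarily large, which proves the first assertion.

For the second, shrink $G$ by also requiring the lower right entry to be $1$ modulo $A$, and enlarge $K$ accordingly. By Lemma \ref{goodlemma}(a), $r$ and $w$ do not change. Let $E'$ be the quotient of $E$ by its $K$-rational cyclic subgroup of order $\sqrt{A}$. Its Galois image agrees with that of $E$ away from $p$, and at $p$ it is
\[
\left\{ \mat{a}{b}{c}{d} \in \GL_2(\Z_p) : b \equiv c \equiv 0 \bmod \sqrt{A}, \;\; d \equiv 1 \bmod A \right\}.
\]
So $E'/K$ has $\nu = \sqrt{A}$, $\Lambda = \sqrt{A} \, B$ and $m = 74ABD = 2 r w \nu \Lambda$. \qed

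\begin{thebibliography}{99}

\bibitem{bfl} M. Bisatt, L. Furio and D. Lombardo, \emph{Explicit $p$-adic Hodge theory for elliptic curves and non-split Cartan images}, preprint, arXiv:2603.04021.

\bibitem{bourdon} A. Bourdon, \"O. Ejder, Y. Liu, F. Odumodu and B. Viray, \emph{On the level of modular curves that give rise to isolated $j$-invariants}, Adv. Math. \textbf{357} (2019), 106824.

\bibitem{chen} J. Chen, \emph{Explicit adelic index and local congruence bounds for abelian varieties of $\GL_2$-type}, preprint, arXiv:2612.49784.

\bibitem{ddms} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{dokchitser} T. Dokchitser and V. Dokchitser, \emph{Surjectivity of mod $2^n$ representations of elliptic curves}, Math. Z. \textbf{272} (2012), 961--964.

\bibitem{elkies} N. Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\Q$}, Invent. Math. \textbf{89} (1987), 561--567.

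\bibitem{fontaine82} J.-M. Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. \textbf{65} (1982), 379--409.

\bibitem{fontaine85} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{furio} L. Furio, \emph{Effective bounds for adelic Galois representations attached to elliptic curves over the rationals}, arXiv:2412.10340.

\bibitem{gsk} J. Gonz\'alez-S\'anchez and B. Klopsch, \emph{Analytic pro-$p$ groups of small dimensions}, J. Group Theory \textbf{12} (2009), 711--734.

\bibitem{jones1} N. Jones, \emph{A bound for the torsion conductor of a non-CM elliptic curve}, Proc. Amer. Math. Soc. \textbf{137} (2009), 37--43.

\bibitem{jones} N. Jones, \emph{A bound for the conductor of an open subgroup of $\GL_2$ associated to an elliptic curve}, arXiv:1904.10431.

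\bibitem{kenku} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory \textbf{15} (1982), 199--202.

\bibitem{mayle} J. Mayle, \emph{A bound for the image conductor of a principally polarized abelian variety with open Galois image}, Proc. Amer. Math. Soc. Ser. B \textbf{9} (2022), 272--285.

\bibitem{mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{sen} S. Sen, \emph{On automorphisms of local fields}, Ann. of Math. \textbf{90} (1969), 33--46.

\bibitem{serre2} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, New York, 1968.

\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{serre3} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics \textbf{67}, Springer, New York, 1979.

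\bibitem{tate} J. Tate, \emph{$p$-divisible groups}, in Proc. Conf. Local Fields (Driebergen, 1966), Springer, Berlin, 1967, 158--183.

\bibitem{turcas} G. C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, preprint, arXiv:2612.13015.

\end{thebibliography}

\end{document}
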